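# An h-principle for Morse functions on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the space of Morse functions on a closed oriented surface with given numbers of minima, saddles and maxima, and let $q$ be the number of saddles. Kudryavtseva constructed finite-dimensional models of $F$. We determine the homotopy type of $F$ in a range that grows linearly with $q$. The gradient map from $F$ to the space of all vector fields with the same types of zeros is $\lfloor q/10\rfloor$-connected, and the latter space is homotopy equivalent to a covering of a configuration space. The map is never $q$-connected, so the linear order of the range is optimal.

## 1. Introduction

Let $M$ be a closed connected oriented surface of genus $g$. Let $p,r\ge1$ and $q=p+r+2g-2\ge1$. Let $F$ be the space of Morse functions on $M$ with $p$ minima, $q$ saddles and $r$ maxima, with the $C^\infty$ topology. Fix a configuration $Z=E\sqcup Q$, where $E$ consists of $p$ minima and $r$ maxima and $Q$ consists of $q$ saddles. Let $F_Z\subset F$ be the subspace of functions with exactly these critical points.

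### Previous results

Matveev and Zieschang proved that $F$ is connected (see [K3]). Building on [KP], Kudryavtseva [K1] proved that $F$ is homotopy equivalent to the space of special framed Morse functions. If more than $\chi(M)$ critical points are labelled, she deduced that the resulting finite cover of $F$ satisfies
$$F^{\rm lab}\simeq \mathrm{Diff}_0(M)\times\widetilde{\mathbb K},\tag{1}$$
where $\widetilde{\mathbb K}$ is her complex of framed Morse functions. She later obtained finite-dimensional models without labels and for degenerate singularities, and related them to real-normalized differentials [K3, K4, GK]. As far as I know, the homotopy groups of these models, even the fundamental groups, have not been identified in general.

For fixed critical points, she constructed a surjection $\pi_0F_Z\to\mathbb Z^{p+r-1}$ and posed the problem of describing $\pi_0F_Z$ [K2, Problem 1].

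The classical h-principles for functions on closed manifolds (see [Ku]) allow births and deaths of critical points, so they do not apply to $F$. There are related results for linear systems on curves and for strata of holomorphic differentials. They concern monodromy and fundamental groups [Sh, CS, Sa], stable homology [To], and non-asphericity [CHQY].

### New results

Let $V$ be the space of smooth vector fields on $M$ whose zeros are hyperbolic and consist of $p$ sources, $q$ saddles and $r$ sinks. Nothing is assumed about their dynamics. A Riemannian metric gives a map $\nabla\colon F\to V$.

Let $V_Z\subset V$ consist of the fields with zero configuration $Z$. Call a component of $V_Z$ a *framing*. Framings form a torsor over $H_1(M\setminus E;\mathbb Z)\cong\mathbb Z^{q+1}$, and are distinguished by winding numbers along arcs from minima to maxima (§3–4). Write $F_{Z,\xi}\subset F_Z$ for the set of functions whose gradient has framing $\xi$.

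**Theorem A.** *Let $n\ge1$ and $q\ge10n$. Then $\nabla\colon F\to V$ is $n$-connected. Equivalently, $F_{Z,\xi}$ is $(n-1)$-connected for every framing $\xi$.*

**Theorem B.** *For every $q\ge1$, the map $\nabla\colon F\to V$ is not $q$-connected.*

Theorem A needs no labels, and its range depends only on $q$. It applies both to spheres with many extrema and to surfaces of large genus with only two extrema. I do not claim that the constant $10$ is optimal.

Let $\mathrm{Conf}$ be the space of configurations of $p+q+r$ points of three colours in $M$. Let $\mathrm{Br}_\xi\subset\pi_1(\mathrm{Conf},Z)$ be the stabilizer of $\xi$.

**Corollary C.**

1. *If $q\ge10$, the framing gives a bijection $\pi_0F_Z\cong\mathbb Z^{q+1}$. This solves [K2, Problem 1] for $q\ge10$.*
2. *If $q\ge20$, following the critical points gives an isomorphism $\pi_1F\cong\mathrm{Br}_\xi$.*
3. *If $i\ge2$ and $q\ge10(i+1)$, then $\pi_iF=0$ for $g\ge1$, and $\pi_iF\cong\pi_iS^3$ for $g=0$.*
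4. *If $q\geq 20$, the universal cover of the complex $\widetilde{\mathbb K}$ in (1) is $(\lfloor q/10\rfloor-1)$-connected.*

To prove Theorem A we replace functions by meromorphic differentials (§3–4). Cutting along flow lines then simplifies the surface while keeping all the saddles (§6–7). Once the surface is simple enough, a Lefschetz argument applies (§5).

## 2. Homotopical tools

A map is *$n$-connected* if its homotopy fibres are $(n-1)$-connected. A space is $(-1)$-connected if it is nonempty, and lower connectivity conditions are vacuous. "Equivalence" means weak homotopy equivalence.

Let $L$ be a simplicial complex, and let $W_\sigma$ be spaces indexed by its simplices, with $W_\sigma\subset W_\tau$ for $\tau\subset\sigma$. Write $\Omega(L,W)$ for the space glued from the products $|\sigma|\times W_\sigma$. We use three facts from [GRW, §2].

* **(T1)** A Serre microfibration with $(n-1)$-connected fibres is $n$-connected. Submersions are microfibrations. So is the restriction of a fibre bundle to an open subset of its total space, possibly precomposed with a covering map.
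* **(T2)** If each $W_\sigma$ is $(t-\dim\sigma)$-connected, then $\Omega(L,W)\to L$ is $(t+1)$-connected.
* **(T3)** If the $W_\sigma$ are open in a Hausdorff space $X$, then $\Omega(L,W)\to X$ is a Serre microfibration.

## 3. Decorated surfaces and differentials

### Surfaces and arcs

A *decorated surface* is a compact connected oriented surface $S$ with finitely many marked points, called sources, sinks and saddles. There is at least one source and one sink. The set $Q$ of saddles lies in the interior, and $q=|Q|$. Each boundary circle carries a nonempty alternating sequence of sources and sinks, which divides it into *sides*.

Collapse each boundary circle to a point, obtaining a closed surface $\bar S$ of genus $g$. The images of the sources and sinks form the set $E$ of *poles*. An interior source or sink has order $m_v=1$. A boundary circle with $2j$ sides gives a pole of order $m_v=j+1$. Put
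$$k=|E|,\qquad A=\sum_{v\in E}m_vv,\qquad H=H_1(\bar S\setminus E;\mathbb Z),\qquad \beta=\operatorname{rk}H=2g+k-1 .$$
Call $S$ *balanced* if $q\ge1$ and
$$q=\deg A+2g-2=\tfrac12\#\{\text{sides}\}+\beta-1 .$$
For example, $(M,Z)$ is balanced, with the minima as sources.

An *arc* is an isotopy class of embedded paths from a source to a sink whose interiors avoid the boundary and the marked points. Let $\mathcal N(S)$ be the simplicial complex whose simplices are systems $\sigma$ of arcs with disjoint interiors such that the cut surface $S_\sigma$ is connected.

The surface $S_\sigma$ is decorated, with two new sides for each arc. It has the same saddles as $S$, and $\beta(S_\sigma)=\beta(S)-\#\sigma$. It is balanced if $S$ is. The link of $\sigma$ is $\mathcal N(S_\sigma)$.

### Framings

Let $S$ be balanced. Consider continuous vector fields that vanish exactly at the marked points, have index $-1$ at the saddles, are radially outgoing near the sources and incoming near the sinks, and are tangent to the sides. They exist by Poincaré–Hopf. A *framing* is a homotopy class $\xi$ of such fields.

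The *winding number* $w_\xi(a)\in\mathbb Z$ of an arc is the rotation of the field relative to the tangent of a representative with radial ends. We use three elementary properties.

* **(F1)** Framings form a torsor over $H^1(\bar S,E;\mathbb Z)\cong H$. Indeed, the angle between two fields is a circle-valued function that is trivial at the poles and has degree zero around each saddle. Translating $\xi$ by a class changes $w_\xi(a)$ by its value on $a$.
* **(F2)** With a suitable sign convention, pushing $a$ across a saddle on its left raises $w_\xi(a)$ by $1$, and pushing it across one on its right lowers it by $1$. Hence dragging the saddles along a braid in $\bar S\setminus E$ translates $\xi$ by the total homology class of the braid, up to a fixed sign.
* **(F3)** Gluing identifies framings of $S_\sigma$ with framings $\xi$ of $S$ such that $w_\xi=0$ on $\sigma$. We write $\xi_\sigma$ for the framing corresponding to $\xi$.

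### Differentials

Let $S$ be balanced. Regard it as the real oriented blow-up of $\bar S$ at the poles of order at least $2$. Choose one source on each boundary circle; this is a tangent ray in $\bar S$. Let $\mathcal H(S)$ be the space of pairs $(J,\omega)$ such that:

* $J$ is a complex structure on the oriented surface $\bar S$;
* $\omega$ is a meromorphic $1$-form with divisor $Q-A$, and all its periods on $\bar S\setminus E$ are purely imaginary;
* the residues are positive at interior sources and negative at interior sinks;
* each chosen ray is an asymptotic direction along which horizontal trajectories leave the pole.

Here the horizontal field $u$ is defined by $\omega(u)=1$. The remaining asymptotic directions are matched with the remaining boundary marked points in cyclic order.

Let $X(S)$ be the quotient of $\mathcal H(S)$ by the identity component of the group of diffeomorphisms fixing $E\cup Q$ and the rays. This is the Teichmüller space of such differentials marked by $S$. The group is contractible and the quotient map is a principal bundle [EE, ES], so $\mathcal H(S)\to X(S)$ is an equivalence.

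The horizontal direction defines a locally constant framing. Write $X(S,\xi)$ for the part with framing $\xi$. Our main technical result is the following.

**Theorem D.** *If $S$ is balanced, $n\ge1$ and $q\ge10n$, then $X(S,\xi)$ is $(n-1)$-connected for every $\xi$.*

We use standard facts of flat geometry [St, BS, HKK].

* The space $X(S)$ is a manifold. Local coordinates are given by $[\omega]\in H^1(\bar S\setminus E,Q;\mathbb C)$, subject only to the absolute periods being imaginary.
* The single-valued function $h=\operatorname{Re}\int\omega$ increases along horizontal trajectories, so none is closed or recurrent. The trajectories incident to zeros therefore cut the surface into finitely many infinite horizontal strips and one half-plane for each side of $S$.
* Conversely, a surface glued from such pieces, with $h$ single-valued, carries a meromorphic differential. An end made of half-strips is a simple pole. An end involving $2j>0$ half-planes is a pole of order $j+1$.

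Each strip determines an arc of winding number zero, and the strip persists under small deformations. For a simplex $\sigma$ of $\mathcal N(S)$ on which $w_\xi=0$, let $X_\sigma\subset X(S,\xi)$ be the open set where every arc of $\sigma$ comes from a strip.

**Lemma 3.1.** *$X_\sigma$ is equivalent to $X(S_\sigma,\xi_\sigma)$.*

*Proof.* Enlarge $X_\sigma$ by choosing a trajectory inside each strip of $\sigma$. Enlarge $X(S_\sigma,\xi_\sigma)$ by choosing a trajectory inside each of the $2\#\sigma$ half-planes belonging to the new sides. Both forgetful maps are submersions whose fibres are products of intervals, so they are equivalences by (T1).

Starting in the first enlarged space, cut along the chosen trajectories and attach a half-plane to each resulting boundary line. Starting in the second, remove the half-planes beyond the chosen trajectories and glue the boundary lines in pairs so that the values of $h$ agree.

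These operations are mutually inverse, and they match the framings by (F3). They preserve the periods on $S_\sigma$ and the heights of the $2\#\sigma$ lines relative to the zeros. These numbers are local coordinates on both enlarged spaces, so the bijection is a homeomorphism. ∎

For $x\in X(S,\xi)$, let $\mathcal M_x$ be the complex of all $\sigma$ with $x\in X_\sigma$. Let $c(x)$ be the number of horizontal saddle connections.

**Lemma 3.2.** *$\mathcal M_x$ is the independence complex of a matroid of rank at least $\beta-c(x)$. The set $\{c>t\}$ lies in a countable union of submanifolds of codimension $t+1$.*

*Proof.* Suppose there are $s$ strips. In each, choose a segment joining zeros on its two boundary lines. These segments and the horizontal saddle connections form a graph with vertex set $Q$, and $\bar S\setminus E$ deformation retracts onto it. Thus $\beta=s+c-q+1$.

The edges of this graph form a basis of $H_1(\bar S\setminus E,Q)$. Each horizontal saddle connection $\gamma$ therefore imposes an independent linear equation $\operatorname{Im}\int_\gamma\omega=0$ on the period coordinates. This proves the second assertion.

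Now cut along one trajectory in each strip. Each piece contains a zero. So the strips give distinct arcs, and the dual graph is connected with $s$ edges and at most $q$ vertices. A set of these arcs is nonseparating exactly when deleting the corresponding edges leaves the dual graph connected. Hence $\mathcal M_x$ is the independence complex of the cographic matroid of that graph. Its rank is at least $s-q+1=\beta-c$. ∎

## 4. From Morse functions to differentials

In this section $S=(M,Z)$. Fix a complex coordinate $z$ centred at each point of $Z$.

**Lemma 4.1.** *The components of $V_Z$ are weakly contractible and correspond to the framings of §3. The space $V$ is equivalent to the connected cover of $\mathrm{Conf}$ with group $\mathrm{Br}_\xi$. The homotopy fibres of $\nabla$ are equivalent to the spaces $F_{Z,\xi}$.*

*Proof.* A compact family of fields can be deformed to be linear near $Z$. The spaces of linear sources and sinks are star-shaped about $\pm\mathrm{Id}$. The space of linear saddles is equivalent to the space of degree $-1$ self-maps of the circle. So $V_Z$ is equivalent to the space of fields used in §3.

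That space is equivalent to a union of components of $\mathrm{Map}((M\setminus Q,E),(S^1,1))$. These components are contractible because $E\neq\varnothing$.

By isotopy extension, $F$ and $V$ are fibre bundles over $\mathrm{Conf}$, with fibres $F_Z$ and $V_Z$, and $\nabla$ is a map over $\mathrm{Conf}$. Braids act transitively on framings by (F1) and (F2). The remaining assertions follow. ∎

The next lemma is a version, with fixed critical points, of the correspondence in [KP, K3, K4]. We include a proof.

**Lemma 4.2.** *$F_{Z,\xi}$ is equivalent to $X(S,\xi)$.*

*Proof.* We give a chain of equivalences, each of which preserves framings. Spaces of objects that are standard near $Z$ carry the direct limit topology, so that a compact family is standard on a common neighbourhood. Let $\phi$ be a cutoff function equal to $1$ near $0$.

*Normal forms for functions.* Let $F'\subset F_Z$ consist of the functions equal to $\mathrm{const}\pm|z|^2$ near each extremum, and to $\mathrm{const}+\operatorname{Re}(\mu z^2)$, with $\mu\in\mathbb C^*$, near each saddle.

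Definite quadratic forms contract to $\pm|z|^2$, and indefinite ones deformation retract to traceless ones. In a compact family we can therefore normalize the Hessians by isotopies supported near $Z$. We then apply the deformation $f-\tau\phi(|z|/\varepsilon)(f-j^2f)$, $0\le\tau\le1$, where $j^2f$ is the Taylor polynomial. For small $\varepsilon$ this creates no critical points. Both deformations fix any given compact subfamily lying in $F'$. So $F'\to F_Z$ is an equivalence.

*Normal forms for differentials.* Let $\mathcal H'\subset\mathcal H(S)$ consist of the pairs with $\omega=\rho\,dz/z$ near each extremum and $\omega=d(\mu z^2)$ near each saddle.

In a compact family, first make $J$ standard on the tangent spaces at $Z$ by an isotopy. At each point of $Z$ there is then a unique holomorphic coordinate $z'=z+O(|z|^2)$ that puts $\omega$ in normal form. The isotopy $z+\tau\phi(|z|/\varepsilon)(z'-z)$ carries the family into $\mathcal H'$. As before, $\mathcal H'\to\mathcal H(S)$ is an equivalence.

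*Conjugate forms.* Let $F^+$ consist of pairs $(f,\alpha)$, where $f\in F'$ and $\alpha$ is a closed $1$-form on $M\setminus E$ such that:

* $df\wedge\alpha>0$ off $Z$;
* $\alpha=d\operatorname{Im}(\mu z^2)$ near each saddle, with the same $\mu$ as for $f$;
* $\alpha=\rho\,d\theta$ near each extremum, where $\theta=\arg z$ and $\rho$ is constant.

The fibres of $F^+\to F'$ are convex. They are nonempty by Calabi's argument [Ca], which runs as follows.

Every regular point lies on a path from a minimum to a maximum that avoids $Q$, is radial in fixed small discs about $E$, and along which $df>0$. A thin band of such paths supports a closed form $\alpha_j$ with $df\wedge\alpha_j\ge0$, strictly so in the middle of the band. Start with $\sum_Q d\bigl(\phi(|z|/\varepsilon)\operatorname{Im}\mu z^2\bigr)$ and add large multiples of finitely many $\alpha_j$. The result satisfies the first two conditions and equals $b(\theta)\,d\theta$ near each extremum, with $b$ nowhere zero. Let $\rho$ be the mean of $b$, and let $b_1'=\rho-b$. Adding $d(\phi(|z|/\varepsilon)b_1(\theta))$ achieves the third condition. It preserves the first because $f$ is radial there.

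Local sections of $F^+\to F'$ are obtained by correcting $\mu$ with a cutoff. By partitions of unity, a projection with convex fibres and local sections is an equivalence.

*Comparison.* Consider the space of pairs $(f,\omega)$ with $\omega\in\mathcal H'$, $(f,\operatorname{Im}\omega)\in F^+$, and $\operatorname{Re}\omega$ equal to a positive function times $df$. Note that $\omega$ determines $J$. The projections of this space to $F^+$ and to $\mathcal H'$ have convex fibres. Both have local sections, obtained by changing the radial profile near $E$ between $\pm|z|^2$ and $\rho\log|z|$. So both are equivalences. ∎

**Proof of Theorem A and Corollary C, assuming Theorem D.** Theorem A follows from Theorem D and the two lemmas. Parts 1 and 2 of the corollary are then immediate.

The space $\mathrm{Conf}$ is aspherical for $g\ge1$. For $g=0$ it has the higher homotopy groups of $SO(3)$. This gives part 3.

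In that range $\pi_iF^{\rm lab}\cong\pi_i\mathrm{Diff}_0(M)$, which is a finitely generated abelian group. So (1) forces $\pi_i\widetilde{\mathbb K}=0$, proving part 4. ∎

## 5. Theorem D when $\beta\le2n$

### A Lefschetz lemma for families

We use the Zariski–Lefschetz theorem in the following form [GM, II.1.2]. Let $\mathcal Z\subset\mathbb P^N$ be algebraic and Whitney stratified, and let $\Pi$ be an $n$-plane transverse to the strata. Then $\Pi\setminus\mathcal Z\to\mathbb P^N\setminus\mathcal Z$ is $n$-connected. The statement for generic planes implies this one by Thom's isotopy lemma, since the transverse planes form a connected family.

**Lemma 5.1.** *Let $B$ be a complex affine space and $\mathcal P\to B$ a holomorphic bundle of projective spaces of dimension at least $n$. Let $\mathcal Z\subset\mathcal P$ be a closed analytic set containing a hyperplane subbundle, and put $U=\mathcal P\setminus\mathcal Z$.*

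*Call a point of $\mathcal P$ tame if, near it, every constant vector field on $B$ has a holomorphic lift whose flow preserves $\mathcal Z$. Suppose that in each fibre the non-tame points lie in an algebraic set of codimension greater than $n$. Then every fibre inclusion $U_b\to U$ is $n$-connected.*

*Proof.* Composing flows shows that near a tame point the pair $(\mathcal P,\mathcal Z)$ is biholomorphic over $B$ to a product. The canonical Whitney stratification [Te, VI.3] is local, invariant under biholomorphisms, and compatible with products with manifolds. On the open set of tame points its strata therefore submerse onto $B$, and they cut out the canonical stratification of each fibre.

Fix $b_0\in B$. A generic $n$-plane in $\mathcal P_{b_0}$ consists of tame points and is transverse to the strata. Extend it to a holomorphic family of planes $\Pi_b$ for $b$ near $b_0$. Both properties persist, by compactness and Whitney's condition (a). Put $\Sigma_b=\Pi_b\setminus\mathcal Z$.

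Let $W$ be any sufficiently small open box near $b_0$. By Thom's first isotopy lemma, $\Sigma_W\to W$ is a trivial bundle. Each $\Sigma_b\to U_b$ is $n$-connected by the Lefschetz theorem.

We claim that $\Sigma_W\to U_W$ is $n$-connected. Trivialize so that $U_W$ is open in $W\times\mathbb C^N$ and $\Sigma_W=U_W\cap(W\times\mathbb C^n)$. Consider the space of paths that lie in one fibre $U_b$ and start in $\Sigma_b$. It deformation retracts to $\Sigma_W$. Its endpoint map to $U_W$ is the restriction of a trivial bundle to an open set. The fibres of this map are the homotopy fibres of the maps $\Sigma_b\to U_b$. The claim follows from (T1).

Call an open set $W\subset B$ *good* if $U_b\to U_W$ is $n$-connected for all $b\in W$. By the above, all sufficiently small boxes near any point are good.

Suppose that $W_1$, $W_2$ and $W_1\cap W_2\neq\varnothing$ are good. Then both maps $U_{W_1\cap W_2}\to U_{W_i}$ are $n$-connected. So are their homotopy pushouts $U_{W_i}\to U_{W_1\cup W_2}$, and hence $W_1\cup W_2$ is good. Repeatedly dividing a bounded box into two overlapping boxes shows that every bounded box is good. By exhaustion, $B$ is good. ∎

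### Differentials on a fixed curve

Let $Y$ be the space of unordered configurations of $q$ points in $\bar S\setminus E$. Its universal cover $\widetilde Y$ is contractible. Put
$$\Gamma=\ker(\pi_1Y\to H),\qquad Y'=\widetilde Y/\Gamma ,$$
where the homomorphism takes a braid to its total homology class.

Let $C=(\bar S,J)$, with canonical bundle $K_C$. Fix a nowhere zero section $e$ of $K_C(A)|_E$, that is, a choice of leading coefficients. Let $B_e$ be the affine space of classes $\nu\in H^1(C\setminus E;\mathbb C)$ whose residue at each simple pole $v$ is $e_v$. Put
$$\Lambda(e,\nu)=\{\omega\in H^0(K_C(A)):\ \omega|_E=e,\ [\omega]=\nu,\ \text{all zeros of $\omega$ are simple}\}.$$

The next proposition is a higher-degree analogue, with prescribed periods, of the computations of $\pi_1$ by Abel–Jacobi maps in [Sh, Sa].

**Proposition 5.2.** *Suppose $S$ is balanced, $\beta\le2n$ and $q\ge10n$. The period map $\{\omega:\omega|_E=e\}\to B_e$ is an affine surjection. For each $\nu\in B_e$, the zero set map $\Lambda(e,\nu)\to Y$ lifts to an $n$-connected map $\Lambda(e,\nu)\to Y'$.*

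*Proof.* **Step 1: vanishing.** Put $m'_v=\max(m_v-2,0)$ and $A'=\sum m'_vv$. Then
$$\deg A'\ge q-2\beta+2g\ge6n+2g,\qquad q-k\ge6n+2g-1 .$$
So for every line bundle $\mathcal L$ of degree $q$ and every effective divisor $D$ of degree at most $6n$,
$$H^1(\mathcal L(-E-D))=0,\qquad H^1(\mathcal O(A'-D))=0.\tag{2}$$

Let $E_2\subset E$ be the set of poles of order at least $2$. The complex $d\colon\mathcal O(A')\to K_C(A-E)$ has kernel $\mathbb C$, and its cokernel is given by the residues at $E_2$. It therefore computes $H^*(C\setminus E_2;\mathbb C)$. By (2) we obtain an exact sequence
$$0\to dH^0(\mathcal O(A'))\to H^0(K_C(A-E))\to H^1(C\setminus E_2;\mathbb C)\to0.\tag{3}$$
The last term is the direction space of $B_e$. By (2), some $\omega$ has $\omega|_E=e$. This proves the first assertion.

**Step 2: two families.** We apply Lemma 5.1 twice. In each case $\mathcal P$ is the projectivization of a bundle $\mathcal V$ of spaces of sections, equipped with a nonzero linear functional $\lambda$. The set $\mathcal Z$ consists of those $[s]$ for which $\lambda(s)=0$ or $s$ has a multiple zero. Orders of zeros always refer to $s$ as a section of the line bundle.

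*Family I.* Isomorphism classes of pairs consisting of a line bundle of degree $q$ and a trivialization over $E$ form a torsor under the generalized Jacobian of $(C,E)$. The Abel–Jacobi map identifies its fundamental group with $H$ [Se, Ch. V]. Let $B$ be its universal cover, which is a complex affine space. For $b\in B$, with corresponding pair $(\mathcal L_b,e_b)$, put
$$\mathcal V_b=\{s\in H^0(\mathcal L_b):\ s|_E=\lambda e_b\text{ for some }\lambda=\lambda(s)\in\mathbb C\}.$$
By (2) these spaces form a vector bundle, with $\ker\lambda=H^0(\mathcal L_b(-E))$. A point of $U$ is a configuration in $Y$ together with a lift of its Abel–Jacobi image. Thus $U=Y'$.

*Family II.* Choose $b$ lying over $(K_C(A),e)$. For $\nu\in B_e$ put
$$\mathcal V_\nu=\{\omega\in\mathcal V_b:\ [\omega]=\lambda(\omega)\nu\}.$$
By (3) these spaces form a vector bundle over $B_e$, with $\ker\lambda=dH^0(\mathcal O(A'))$. The total space $U$ of this family is the fibre $U_b$ of Family I. Its fibres are the spaces $\Lambda(e,\nu)$.

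In both families $\dim\ker\lambda\ge n$ by (2). So it suffices to check the tameness hypothesis of Lemma 5.1. Let $D(s)$ be the divisor of multiple zeros of $s$, each counted with its full multiplicity. We show that the locus $\deg D(s)>6n$ has codimension greater than $n$ in every fibre, and that all other points are tame.

**Step 3: codimension.** Partition the cone over this locus into finitely many smooth locally closed sets $T$, on each of which the multiplicities of the zeros and the orders at the points of $E$ are constant.

Let $s\in T$ have a zero of order $a\ge2$ at $y$. A tangent vector to $T$ at $s$ vanishes at $y$ to order at least $a-1$, and to order at least $a$ if $y\in E$. On $\ker\lambda$, these conditions say that certain lowest local coefficients vanish. In Family II they are the Laurent coefficients of $\psi\in H^0(\mathcal O(A'))$, with the constant term skipped. There are $a-1$ conditions if $y\notin E$, and at least $a-2$ if $y\in E$.

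Choose at most $n+1$ of these conditions, taking the lowest ones first at each point. They involve only jets along a divisor of degree at most $2n+2\le6n$. By (2) they are independent on $\ker\lambda$.

If $\lambda(s)\neq0$, then $s$ has no zeros on $E$. The number of conditions is at least $\frac12\deg D(s)>n$.

If $\lambda$ vanishes on $T$, use $k\le\beta+1\le2n+1$. The number of conditions is at least $\frac12(\deg D(s)-2k)>n-1$, and $\lambda=0$ is one more. In both cases $\operatorname{codim}T\ge n+1$.

**Step 4: tameness in Family I.** Suppose $\deg D(s_0)\le6n$. For $s$ near $s_0$, let $D_s$ be the part of its divisor lying near $D(s_0)$. It has constant degree and varies holomorphically. It is enough to construct lifts on $\mathcal V$ near $s_0$, since we can restrict them to a local section of $\mathcal V\setminus0\to\mathcal P$ and project.

Trivialize $\mathcal L_b$ near the support of $E+D(s_0)$, holomorphically in $b$, so that $e_b=1$. Take any local lift of the given vector field to the bundle with fibres $H^0(\mathcal L_b)$. In the trivializations it gives a derivative $\dot s$.

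By (2), $H^0(\mathcal L_b)$ surjects onto the sections of $\mathcal L_b$ over the divisor $E+D_s$. We can therefore subtract a global section, depending holomorphically on $(b,s)$, so that $\dot s$ vanishes on $E+D_s$. The resulting flow fixes $s|_E$ and $D_s$. It is thus tangent to $\mathcal V$ and preserves $\mathcal Z$.

**Step 5: tameness in Family II.** Keep the notation $s_0$, $D_s$. Let $\dot\nu$ be a direction in $B_e$. By (3), choose $\eta\in H^0(K_C(A-E))$ with $[\eta]=\dot\nu$. For any $\psi\in H^0(\mathcal O(A'))$, the formula
$$\dot\omega=\lambda(\omega)\eta+d\psi$$
defines a lift that is tangent to $\mathcal V$ and preserves $\lambda$. We choose $\psi$, as a function of $\omega$, so that multiple zeros persist.

Let $z$ be a coordinate at a point $y$ of $D(s_0)$. Let $m$ and $m'$ be the multiplicities of $y$ in $A$ and $A'$, and write $\omega=s(z)z^{-m}dz$. Put
$$\varphi=\frac{\operatorname{res}_y\eta}{e_y}\,z^{m-1}\quad\text{if }m\ge2,\qquad\varphi=0\quad\text{otherwise}.$$
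When $m\geq 2$ we have $s(0)=\lambda(\omega)e_y$. So in all cases $\lambda(\omega)\eta-\varphi\omega$ has no residue at $y$, and its pole has order at most $\max(m-1,0)$. It therefore equals $d\kappa$ for a local section $\kappa$ of $\mathcal O(A')$ depending linearly on $\omega$.

By (2) we can choose $\psi$, holomorphically in $\omega$, so that near every such $y$ the section $\psi+\kappa$ of $\mathcal O(A')$ vanishes on $D_s$. Thus $\psi+\kappa=z^{-m'}\zeta s$ with $\zeta$ holomorphic. Then $\dot\omega=\varphi\omega+d(z^{-m'}\zeta s)$, that is,
$$\dot s=\bigl(\varphi+z^m\partial_z(z^{-m'}\zeta)\bigr)s+z^{m-m'}\zeta\,\partial_zs .$$
Both coefficients are holomorphic. Along the flow, $s$ therefore changes near $y$ only by a coordinate change and multiplication by a unit. Multiplicities of zeros are preserved, and hence so is $\mathcal Z$.

Lemma 5.1 now shows that both maps $\Lambda(e,\nu)\to U_b\to Y'$ are $n$-connected. ∎

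### Varying the curve

For any balanced $S$, let $\mathcal G$ be the space of triples $(J,\omega,\vartheta)$ such that:

* $\omega$ has polar divisor $A$, imaginary periods, and the prescribed signs of residues at the simple poles, but arbitrary zeros;
* $\vartheta$ assigns to each higher-order pole a point of the universal cover of its circle of tangent rays, lying over an outgoing direction of $\omega$.

Let $\mathcal G^\circ\subset\mathcal G$ be the open set where the zeros are simple, and put $\widehat{\mathcal H}=\mathcal G^\circ\times_Y\widetilde Y$.

By isotopy extension, $\widehat{\mathcal H}$ is a fibre bundle over the contractible space $\widetilde Y\times\mathbb R^{E_2}$, with fibre $\mathcal H(S)$. The framing thus extends to a locally constant function on $\widehat{\mathcal H}$, and
$$\widehat{\mathcal H}_\xi\simeq X(S,\xi).\tag{4}$$
By (F1) and (F2), the deck group $\pi_1Y$ permutes the subsets $\widehat{\mathcal H}_\xi$ transitively, with stabilizer $\Gamma$.

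**Proposition 5.3.** *Theorem D holds if $\beta\le2n$.*

*Proof.* Let $\mathcal B$ be the space of tuples $(J,\vartheta,e,\nu)$ of the following kind. The class $\nu\in H^1(\bar S\setminus E;i\mathbb R)$ has residues of the prescribed signs at the simple poles. At a simple pole, $e_v$ is that residue. At a higher-order pole, $e_v$ is a leading coefficient for which $\vartheta_v$ is outgoing; this determines it up to a positive factor.

The space of complex structures is contractible, and the admissible classes $\nu$ form a nonempty convex set. So $\mathcal B$ is contractible.

By the first assertion of Proposition 5.2, $\mathcal G\to\mathcal B$ is a bundle of affine spaces. Hence $\widehat{\mathcal H}_\xi\to\mathcal B$ is a microfibration.

The fibre of $\widehat{\mathcal H}\to\mathcal B$ is $\Lambda(e,\nu)\times_Y\widetilde Y$. By the second assertion, its components are $(n-1)$-connected and are permuted simply transitively by $\pi_1Y/\Gamma$. Exactly one of them has framing $\xi$. By (T1), $\widehat{\mathcal H}_\xi$ is $(n-1)$-connected. Now apply (4). ∎

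## 6. Arcs of winding number zero

In this section $S$ need not be balanced. We use two known results.

* **Harer's theorem** ([Ha], [Wa, Theorem 4.8]). Let $\Delta_0,\Delta_1$ be disjoint nonempty finite subsets of the boundary of a connected oriented surface of genus $g$. Suppose they together meet $k$ boundary circles. Then the complex of nonseparating systems of arcs from $\Delta_0$ to $\Delta_1$ is $(2g+k-3)$-connected.
* **Tethers** [HW, Proposition 7.2]. In a connected surface with $q$ interior marked points, consider systems of arcs with disjoint interiors from a fixed boundary point to distinct marked points. The complex of such systems is $(q-2)$-connected. We call these arcs *tethers*.

**Lemma 6.1.** *If $q\ge1$, then $\mathcal N(S)$ is $(\beta-2)$-connected.*

*Proof.* For this proof, allow each boundary circle to carry any nonempty set of sources and sinks. We induct on the number of interior poles. If there are none, apply Harer's theorem with the saddles regarded as unmarked boundary circles.

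Otherwise let $v$ be an interior pole. Form $S'$ by removing a small open disc with $v$ on its boundary. Then $\beta(S')=\beta$, and $\mathcal N(S')$ is $(\beta-2)$-connected by induction. Let $\mathcal N'$ be the complex of disjoint arc systems in $S'$ whose image is a simplex of $\mathcal N(S)$. Two distinct arcs in such a system have the same image only if they bound a bigon containing the hole. So there is at most one such pair.

Consider the fibre of $\mathcal N'\to\mathcal N(S)$ over the barycentre of $\sigma$. If no arc of $\sigma$ ends at $v$, it is a point. Otherwise it is a line. Its vertices are the positions of the hole between consecutive arcs at $v$, counted in the universal cover of the circle around $v$. Its edges move the hole across one arc. These positions are distinct because, for $q\ge1$, no nontrivial power of the twist about the hole fixes an arc ending at $v$. All these fibres are contractible, so the map is an equivalence [HV, §2].

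Finally, $\mathcal N'$ is obtained from $\mathcal N(S')$ by attaching $\epsilon*\mathcal N(S_a)$ along $\partial\epsilon*\mathcal N(S_a)$, for each edge $\epsilon$ whose two vertices have the same image $a$. By induction $\mathcal N(S_a)$ is $(\beta-3)$-connected, so the attaching space is $(\beta-2)$-connected. The lemma follows. ∎

A *height* is an integer function $w$ on the vertices of $\mathcal N(S)$ that rises by $1$ when an arc is pushed across a saddle on its left, and falls by $1$ for a saddle on its right. Winding numbers are heights by (F2). A height restricts to a height after cutting along arcs, or along tethers to saddles.

For a nonempty finite interval $I\subset\mathbb Z$, let $\mathcal N_I(S)$ be the full subcomplex on the vertices with height in $I$. The next proof uses the level-set idea of Bestvina and Brady [BB].

**Proposition 6.2.** *Let $t\ge-1$. If $\beta\ge2t+3$ and $q\ge2t+3$, then $\mathcal N_I(S)$ is $t$-connected for every height and every $I$.*

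*Proof.* We induct on $t$. For $t=-1$ there is a nonseparating arc. Since its complement is connected, it can be pushed across a saddle on either side, repeatedly. So every height is attained.

Let $t\ge0$. By Lemma 6.1, a sphere of dimension at most $t$ in $\mathcal N_I$ contracts in $\mathcal N(S)$. It therefore contracts after $I$ is enlarged by finitely many integers. So it suffices to prove the following: if $I'=I\cup\{l\}$ is an interval with $l\notin I$, then any such sphere that contracts in $\mathcal N_{I'}$ contracts in $\mathcal N_I$.

*Simplices with several new vertices.* Let $\mathcal N^1\subset\mathcal N_{I'}$ consist of the simplices with at most one vertex of height $l$. To obtain $\mathcal N_{I'}$ from it, attach $\sigma*\mathcal N_I(S_\sigma)$ along $\partial\sigma*\mathcal N_I(S_\sigma)$, in order of increasing dimension. Here $\sigma$ runs over the simplices with $b\ge2$ vertices, all of height $l$.

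Since $\beta-b\ge2(t-b+1)+3$, the complex $\mathcal N_I(S_\sigma)$ is $(t-b+1)$-connected by induction. The attaching space is its $(b-1)$-fold suspension, so it is $t$-connected. Thus $\mathcal N^1\to\mathcal N_{I'}$ is $(t+1)$-connected, and our sphere contracts in $\mathcal N^1$.

*Single new vertices.* The complex $\mathcal N^1$ is obtained from $\mathcal N_I$ by coning off $G=\mathcal N_I(S_a)$ for each vertex $a$ of height $l$. We claim that the inclusion of the $t$-skeleton $G^{(t)}$ into $\mathcal N_I$ is null-homotopic. Given the claim, the union of $\mathcal N_I$ with the $(t+1)$-skeleton of $\mathcal N^1$ retracts onto $\mathcal N_I$, which finishes the proof.

To prove the claim, choose the side of $a$ on which pushing moves its height into $I$. Let $\mathcal T$ be the complex of tethers in $S_a$ from a point on that side to the saddles. It is $(q-2)$-connected, hence $t$-connected. For a simplex $\delta$ of $\mathcal T$, let $G_\delta\subset G$ consist of the systems disjoint from $\delta$. Put
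$$\Omega=\bigcup_\delta|\delta|\times G_\delta\subset\mathcal T\times G .$$

The fibre of $\Omega\to G$ over the interior of a simplex $\rho$ is the tether complex of $S_{a\cup\rho}$. That surface is connected and contains all $q$ saddles, so the fibre is $t$-connected. By (T2), the inclusion $G^{(t)}\to G$ lifts to $\Omega$ up to homotopy.

Form $\Omega^+$ from $\Omega$ by coning off $\{\tau\}\times G_\tau$ for each vertex $\tau$ of $\mathcal T$. Pushing $a$ along $\tau$ across its saddle gives a vertex of $\mathcal N_I$ that spans a simplex with every simplex of $G_\tau$. So the map $\Omega\to G\subset\mathcal N_I$ extends over $\Omega^+$.

The fibres of $\Omega^+\to\mathcal T$ over vertices are cones. Over the interior of a simplex $\delta$ of dimension $j\ge1$, the fibre is $G_\delta$. This is the complex $\mathcal N_I$ of $S_a$ cut along $\delta$. That surface has invariants $\beta-1$ and $q-j-1$, both at least $2(t-j)+3$. So $G_\delta$ is $(t-j)$-connected by induction.

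By (T2), $\Omega^+$ is $t$-connected. The map $G^{(t)}\to\mathcal N_I$ factors through $\Omega^+$ up to homotopy, so it is null-homotopic. ∎

## 7. Proof of Theorem D

Fix $n$ and $q\ge10n$, put $t=n-1$, and induct on $\beta$. Proposition 5.3 covers $\beta\le2n$. So assume $\beta\ge2n+1=2t+3$.

Write $X=X(S,\xi)$, and let $L=\mathcal N_{\{0\}}(S)$ for the height $w_\xi$. Let $\Omega=\Omega(L,X_\bullet)$ be built from the open sets $X_\sigma$.

The complex $L$ is $t$-connected by Proposition 6.2. Each $X_\sigma$ is $t$-connected by Lemma 3.1 and induction, since cutting lowers $\beta$ and preserves $q$. By (T2), $\Omega$ is $t$-connected. In particular $X$ is nonempty.

By (T3), $\Omega\to X$ is a microfibration. Its fibre over $x$ is the matroid complex $\mathcal M_x$. Let $X'\subset X$ be the open set where this matroid has rank at least $t+1$. The independence complex of a matroid of rank $j$ is $(j-2)$-connected [Bj]. By (T1), the restriction of $\Omega\to X$ over $X'$ is $t$-connected.

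By Lemma 3.2, $X'$ contains $\{c\le t\}$, and $X\setminus X'$ lies in a countable union of submanifolds of codimension $t+1$. By transversality, any map $S^i\to X$ with $i\le t$ can be deformed into $X'$. It then lifts to $\Omega$ up to homotopy, so it is null-homotopic. Thus $X$ is $t$-connected. ∎

This completes the proofs of Theorem A and Corollary C.

## 8. Proof of Theorem B

The obstruction is adapted from the Abel–Jacobi argument of Chen, Huang, Qiu and Yu for principal strata [CHQY, §§2–3].

Take $S=(M,Z)$ and put $M^\circ=M\setminus E$, so that $\chi(M^\circ)=-q$. Let $\mathrm{Sym}'$ be the cover of $\mathrm{Sym}^qM^\circ$ with deck group $H$ defined by the total homology class. It contains $Y'$.

**Lemma 8.1.** *The map $H_q(Y';\mathbb Q)\to H_q(\mathrm{Sym}';\mathbb Q)$ is nonzero.*

*Proof.* Let $\Bbbk$ be the fraction field of $\mathbb Q[H]$, and let $\ell$ be the tautological rank one local system over $\Bbbk$ on $M^\circ$. For $a\ge1$ the system $\ell^{\otimes a}$ is nontrivial. Its homology is therefore concentrated in degree $1$, where it has dimension $q$.

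Let $P_j\subset(M^\circ)^j$ be the ordered configuration space. Use coefficients $\ell^{\otimes a_1}\boxtimes\dots\boxtimes\ell^{\otimes a_j}$ with all $a_i\ge1$. We claim that the homology of $P_j$ is concentrated in degree $j$ and surjects onto that of $(M^\circ)^j$.

The space $P_j$ is the complement in $P_{j-1}\times M^\circ$ of $j-1$ disjoint copies of $P_{j-1}$. These have codimension $2$ and carry coefficients of the same kind. By induction and the Thom isomorphism, the homology of the pair $(P_{j-1}\times M^\circ,P_j)$ is concentrated in degree $j+1$. The Künneth formula and the long exact sequence now give the claim.

Take $j=q$ and all $a_i=1$, and pass to coinvariants of the symmetric group. This gives a surjection of twisted homology groups
$$H_q(Y;\Bbbk)\longrightarrow H_q(\mathrm{Sym}^qM^\circ;\Bbbk)=\textstyle\bigwedge^qH_1(M^\circ;\ell)\neq0 .$$
Since $\Bbbk$ is flat over $\mathbb Q[H]$, this is the map in the lemma tensored with $\Bbbk$. ∎

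Suppose $\nabla$ were $q$-connected. By Lemmas 4.1 and 4.2 and by (4), $\widehat{\mathcal H}_\xi$ would be $(q-1)$-connected. The $\Gamma$-equivariant map $\widehat{\mathcal H}_\xi\to\widetilde Y$ would then be $q$-connected. So would its quotient $\mathcal G^\circ\to Y'$, which would therefore be surjective on $H_q$.

On the other hand, $\mathcal G$ is contractible. Indeed, all poles are simple here. For each complex structure and each choice of real residues with sum zero, there is exactly one differential with those residues and imaginary periods (see [GK]). The admissible residues form a convex set.

The composite $\mathcal G^\circ\to Y'\to\mathrm{Sym}'$ lifts the restriction of the zero divisor map $\mathcal G\to\mathrm{Sym}^qM^\circ$. Since $\mathcal G^\circ$ would be connected, this composite extends over $\mathcal G$, and so it vanishes on $H_q$. This contradicts Lemma 8.1. ∎

## References

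* [BB] M. Bestvina, N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997).
* [Bj] A. Björner, *The homology and shellability of matroids and geometric lattices*, in Matroid Applications, Cambridge, 1992.
* [BS] T. Bridgeland, I. Smith, *Quadratic differentials as stability conditions*, Publ. Math. IHÉS 121 (2015).
* [Ca] E. Calabi, *An intrinsic characterization of harmonic one-forms*, in Global Analysis, Tokyo, 1969.
* [CS] A. Calderon, N. Salter, *Framed mapping class groups and the monodromy of strata of Abelian differentials*, arXiv:2002.02472.
* [CHQY] D. Chen, J. Huang, Y. Qiu, F. Yu, *Non-asphericity of strata of Abelian differentials: fundamental groups and Smith theory*, arXiv:2612.02401.
* [EE] C. Earle, J. Eells, *A fibre bundle description of Teichmüller theory*, J. Differential Geom. 3 (1969).
* [ES] C. Earle, A. Schatz, *Teichmüller theory for surfaces with boundary*, J. Differential Geom. 4 (1970).
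* [GRW] S. Galatius, O. Randal-Williams, *Homological stability for moduli spaces of high dimensional manifolds. I*, J. Amer. Math. Soc. 31 (2018).
* [GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
* [GK] S. Grushevsky, I. Krichever, *The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces*, Surv. Differ. Geom. 14 (2009).
* [HKK] F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017).
* [Ha] J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985).
* [HV] A. Hatcher, K. Vogtmann, *Tethers and homology stability for surfaces*, arXiv:1508.04334.
* [HW] A. Hatcher, N. Wahl, *Stabilization for mapping class groups of 3-manifolds*, Duke Math. J. 155 (2010).
* [K1] E. Kudryavtseva, *Special framed Morse functions on surfaces*, arXiv:1106.3116.
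* [K2] E. Kudryavtseva, *Connected components of spaces of Morse functions with fixed critical points*, arXiv:1007.4398.
* [K3] E. Kudryavtseva, *Topology of the spaces of functions with prescribed singularities on surfaces*, arXiv:1601.02283.
* [K4] E. Kudryavtseva, *Topology of spaces of smooth functions and gradient-like flows with prescribed singularities on surfaces*, arXiv:2106.03017.
* [KP] E. Kudryavtseva, D. Permyakov, *Framed Morse functions on surfaces*, Sb. Math. 201 (2010).
* [Ku] A. Kupers, *Three applications of delooping to h-principles*, arXiv:1701.06788.
* [Sa] N. Salter, *Fundamental groups of strata of abelian differentials of low codimension*, arXiv:2509.25357.
* [Se] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.
* [Sh] I. Shimada, *Generalized Zariski–van Kampen theorem and its application to Grassmannian dual varieties*, arXiv:0906.1074.
* [St] K. Strebel, *Quadratic Differentials*, Springer, 1984.
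* [Te] B. Teissier, *Variétés polaires II*, Lecture Notes in Math. 961, Springer, 1982.
* [To] P. Tosteson, *Stable homology of strata of abelian differentials*, arXiv:2603.24563.
* [Wa] N. Wahl, *Homological stability for mapping class groups of surfaces*, arXiv:1006.4476.
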